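# Complete angular analysis of polarized top decay for a general $Wtb$ vertex at $O(\alpha_s)$ and $O(\alpha_s^{n+1}n_f^n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate QCD corrections to the eight T-even and two T-odd structure functions of the cascade decay $t(\uparrow)\to X_b+W^+(\to l^+\nu_l)$, for arbitrary complex vector and dipole couplings. One formula, valid for any bottom mass, gives the full $O(\alpha_s)$ correction and the $\alpha_s^{n+1}n_f^n$ term for every $n$. For $m_b=0$ we obtain all ten $O(\alpha_s)$ structure functions in closed form and reduce the higher orders to one-dimensional integrals. For $m_t\gg m_W$ we also carry out the last integration and list the $\alpha_s^3n_f^2$ coefficient of the polarized rate. We show for $m_b=0$ that the leading infrared renormalon drops out of the whole angular distribution when a short-distance top mass is used.

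## 1. Introduction

The $W^+$ from top decay is polarized, and its density matrix depends on the spin of the top quark. The lepton angles therefore measure a double density matrix with ten real parameters. Three describe unpolarized decay, five are spin dependent and T-even, and two are T-odd.

Fischer, Groote, Körner and Mauser [1] calculated the eight T-even functions at $O(\alpha_s)$ in the Standard Model (SM). NNLO results followed for the helicity fractions and differential distributions [2], for the polarized rate [3], and recently for all eight functions with $m_b\neq0$ [4]. Beyond NNLO, the results known to us concern unpolarized decay. They are the third-order calculations [5] and the all-order fermion-loop sums for the width [6] and for the unpolarized heavy-to-light structure functions [7].

Less is known for the general $Wtb$ vertex, which the angular measurements are meant to determine. The full distribution is known at the Born level [8]. Analytical $O(\alpha_s)$ results with dipole couplings exist for the unpolarized helicity rates [9,10]. Spin-dependent dipole effects are included numerically in NLO programs for single top production [11].

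In this paper we go further in both directions.

- We give the $\alpha_s^{n+1}n_f^n$ terms of all ten functions, for all $n$, all four couplings and any $m_b$ (Eq. (19)). The eight functions of [1] are the SM case with $n=0$. To our knowledge, the terms with $n\ge2$ are the first beyond NNLO for the spin-dependent functions.
- For $m_b=0$ we complete the $O(\alpha_s)$ analysis of the general vertex in closed form (Eq. (27) and Table 1). This includes the two T-odd functions.

For $n\geq1$ we obtain the highest power of the number $n_f$ of massless flavours, not the full coefficient. The $W$ is on shell, and the gluon couplings are those of QCD.

Secs. 2 and 3 define the structure functions and the angular distribution. Secs. 4, 5 and 6 contain the Born, loop and tree graph contributions. Sec. 7 gives the $O(\alpha_s)$ results and Sec. 8 the higher orders. Sec. 9 is a summary, and the integrals and sums are collected in two appendices.

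## 2. Helicity structure functions

The vertex is
$$
\bar u_b\Big[\gamma^\mu(V_LP_L+V_RP_R)+\frac{i\sigma^{\mu\nu}q_\nu}{m_W}(g_LP_L+g_RP_R)\Big]u_t\,\epsilon^*_\mu .\tag{1}
$$
We use pole masses, set $m_t=1$, and write $x=m_W$, $y=m_b$, $X=x^2$ and $c=1-X$. Rates are in units of $G_Fm_t^3/(8\sqrt2\pi)$.

The top quark, with momentum $p$, is at rest, and $\vec q$ points along $+z$. For any vector let $v^\pm=v^0\pm v^3$ and $v_\perp=v^1+iv^2$. We define
$$
w=q^+,\quad \bar w=q^-=X/w,\quad a=1-w,\quad b=1-\bar w,\quad \delta=b-a=2|\vec q\,| .\tag{2}
$$
The squared mass of $X_b$ is $s=ab$, and $ds=\delta\,da/w$. The polarization vectors are $\epsilon(0)=(|\vec q\,|;0,0,q_0)/x$ and $\epsilon(\pm)=(0;\mp1,-i,0)/\sqrt2$.

We work with amplitudes instead of traces. With spinor components ordered as $(L{\uparrow},L{\downarrow},R{\uparrow},R{\downarrow})$,
$$
\not v=\begin{pmatrix}0&v\cdot\sigma\\ v\cdot\bar\sigma&0\end{pmatrix},\quad
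v\cdot\sigma=\begin{pmatrix}v^-&-v_\perp^*\\-v_\perp&v^+\end{pmatrix},\quad
v\cdot\bar\sigma=\begin{pmatrix}v^+&v_\perp^*\\ v_\perp&v^-\end{pmatrix}.\tag{3}
$$
The top spinors are $u_\uparrow=(1,0,1,0)$ and $u_\downarrow=(0,1,0,1)$, and we write $\bar u_b=(\chi'_\uparrow,\chi'_\downarrow,\chi_\uparrow,\chi_\downarrow)$.

The $(V_L,g_R)$ part of (1), multiplied by $x$, is $\not\epsilon^*P_L(xV_L-g_R\not q)$. It maps a spinor $\xi$ to a right-handed spinor with components
$$
\begin{aligned}
\lambda_W=0:&\quad(V_Lw\,\xi_{L\uparrow}-g_Rx\,\xi_{R\uparrow},\ -V_L\bar w\,\xi_{L\downarrow}+g_Rx\,\xi_{R\downarrow}),\\
\lambda_W=-:&\quad\sqrt2\,(V_Lx\,\xi_{L\downarrow}-g_Rw\,\xi_{R\downarrow},\ 0).
\end{aligned}\tag{4}
$$

Two symmetries supply the other cases. The first is the reflection $z\to-z$, which exchanges $L$ and $R$ and acts on the spin as $\sigma_z$. We denote by a prime the exchange of the $+$ and $-$ components of all vectors, together with $(\chi_\uparrow,\chi_\downarrow)\leftrightarrow(\chi'_\uparrow,-\chi'_\downarrow)$. Since $\epsilon(0)$ and $u_\downarrow$ change sign, the amplitudes $M_{\lambda_t\lambda_W}$ have the form
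$$
\begin{aligned}
M_{\uparrow0}&=V_LwA_1-g_RxA_2-V_R\bar wA_1'+g_LxA_2',\\
M_{\downarrow-}&=\sqrt2\,(V_LxA_3-g_RwA_4-V_RxA_3'+g_L\bar wA_4'),\\
M_{\uparrow-}&=\sqrt2\,(V_LxA_5-g_RwA_6+V_RxA_5'-g_L\bar wA_6').
\end{aligned}\tag{5}
$$
Summing and integrating over $X_b$ gives the density matrix elements
$$
\rho_0=\langle|M_{\uparrow0}|^2\rangle,\quad
\rho_T=\langle|M_{\downarrow-}|^2\rangle,\quad
\rho_3=\langle|M_{\uparrow-}|^2\rangle,\quad
\rho_\times=\langle M_{\uparrow0}M^*_{\downarrow-}\rangle .\tag{6}
$$

The second symmetry is the rotation by $\pi$ about the $x$-axis, which reverses $\lambda_t$ and $\lambda_W$. All three polarization vectors acquire the same sign. The elements $\bar\rho$ with reversed spins therefore follow from (6) by the exchange $a\leftrightarrow b$, $w\leftrightarrow\bar w$ in the amplitudes, with the $W$ phase space unchanged.

To include fermion loops we use the following result of [12]. Let $\bar\alpha=C_F\alpha_s/2\pi$, with $\alpha_s$ the $\overline{\rm MS}$ coupling at $m_t$. Consider an observable that is inclusive over the splitting of the gluon. Let $\bar\alpha F(\lambda^2)$ be its $O(\alpha_s)$ correction for gluon mass $\lambda$, with $F(\infty)=0$. Then the terms with the highest power of $n_f$ are
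$$
\bar\alpha\sum_{n\ge0}\Big(-\frac{n_f\alpha_s}{6\pi}\Big)^nF^{(n)},\qquad
F^{(n)}=\frac{d^n}{du^n}\Big[e^{5u/3}\tilde F(u)\Big]_{u=0},\tag{7}
$$
where, with $\sigma=\sin(\pi u)/(\pi u)$,
$$
\tilde F(u)=-u\sigma\int_0^\infty\frac{d\lambda^2\,F(\lambda^2)}{(\lambda^2)^{1+u}}
=-\sigma\int_0^\infty\frac{d\lambda^2}{(\lambda^2)^{u}}\frac{dF}{d\lambda^2}.\tag{8}
$$
The first form holds for $-1<{\rm Re}\,u<0$, and the second can be expanded about $u=0$. The term $F^{(0)}=F(0)$ is the full $O(\alpha_s)$ correction. The result applies to (6) because only the $W$ is observed.

## 3. Angular decay distribution

As in [1], $\theta_P$ is the angle between $\vec q$ and the top polarization, which has magnitude $P$ and lies in the $xz$-plane. The angles $\theta,\phi$ give the $l^+$ direction in the $W$ rest frame. The $W$ decay amplitude is proportional to $e^{i\lambda_W\phi}d_{\lambda_W}$, with $d_\pm=(1\pm\cos\theta)/2$ and $d_0=\sin\theta/\sqrt2$. Only states with equal $\lambda_t-\lambda_W$ interfere, so that
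$$
\begin{aligned}
\frac{d\Gamma}{d\cos\theta_P\,d\cos\theta\,d\phi}=\frac3{8\pi}\Big\{&(1+P\cos\theta_P)(\rho_0d_0^2+\bar\rho_Td_+^2+\rho_3d_-^2)\\
+&(1-P\cos\theta_P)(\bar\rho_0d_0^2+\rho_Td_-^2+\bar\rho_3d_+^2)\\
+&2P\sin\theta_P\,d_0\,{\rm Re}\big(d_-\rho_\times e^{i\phi}+d_+\bar\rho_\times e^{-i\phi}\big)\Big\}.
\end{aligned}\tag{9}
$$
The eight rates of [1] are
$$
\begin{aligned}
\Gamma_{L,L^P}&=\rho_0\pm\bar\rho_0,&\Gamma_{U,F}&=\bar\rho_T+\bar\rho_3\pm(\rho_T+\rho_3),\\
\Gamma_{A^P,I^P}&=\tfrac12{\rm Re}(\bar\rho_\times\pm\rho_\times),\quad&\Gamma_{F^P,U^P}&=\bar\rho_T-\bar\rho_3\pm(\rho_T-\rho_3).
\end{aligned}
$$
The T-odd functions are ${\rm Im}\,\rho_\times$ and ${\rm Im}\,\bar\rho_\times$.

## 4. Born term results

In two-body kinematics $ab=y^2$ and $a+b=c+y^2$. We call the corresponding value of $a$ $a_0$. A bottom quark with $J_z=+\frac12$ has $\bar u_b=(\sqrt a,0,\sqrt b,0)$. Including a loop correction $f_i$,
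$$
A_i=\sqrt b\,[1+\bar\alpha f_i(a,b)],\qquad A_i'=\sqrt a\,[1+\bar\alpha f_i(b,a)]\qquad(i\le4),\tag{10}
$$
while $M_{\uparrow-}=0$. The bracket in (6) is a multiplication by $\delta$. For $y=V_R=g_L=0$ this gives the known values $\rho_0=c^2|V_L-xg_R|^2$ and $\rho_T=2c^2|xV_L-g_R|^2$.

## 5. One-loop contribution

Both the loop and the tree graphs contain the string $(\not p-\not k+1)\not e\,u=(2p\cdot e-\not k\not e)u$. Here $e$ is a real vector that carries the gluon index, and we choose $k_\perp=\kappa$ real. For $u_\uparrow$ the string equals $(N_1,-N_5,N_2,-N_6)$. For $u_\downarrow$ its $L{\downarrow}$ and $R{\downarrow}$ components are $N_3$ and $N_4$. From (3),
$$
\begin{aligned}
N_1&=(1-k^-)e^++e^-+\kappa e_\perp,&N_2&=e^++(1-k^+)e^-+\kappa e_\perp,\\
N_3&=e^++(1-k^+)e^-+\kappa e_\perp^*,&N_4&=(1-k^-)e^++e^-+\kappa e_\perp^*,\\
N_5&=k^+e_\perp-\kappa e^+,&N_6&=\kappa e^--k^-e_\perp .
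\end{aligned}\tag{11}
$$
By (4), the spinor that leaves the weak vertex in $A_i$, $i\le4$, is $(N_i,G_i)$, where
$$G_1=(\bar w/w)N_5,\qquad G_2=N_6,\qquad G_3=G_4=0 .$$

Let $l$ be the bottom momentum and $z_1,z_2,z_3$ the Feynman parameters of the bottom, top and gluon lines. The loop momentum is shifted by $k=z_1l+z_2p$, and the denominator is $\Delta=k^+k^-+z_3\lambda^2$. The bottom line $\bar u_b\not e(\not l-\not k+y)$ multiplies $N_i$ by $\sqrt b\,[(b-k^-)e^++ae^-]$ and $G_i$ by $-\sqrt b\,k^+e_\perp^*$. Contracting the gluon index ($e^+e^-\to2$, $e_\perp e_\perp^*\to-2$) gives $2\sqrt b\,n_i$, with
$$
\begin{aligned}
n_4&=a+b-(1+a)k^-,&n_1&=n_4+(\bar w/w)(k^+)^2,\\
n_3&=a+(b-k^-)(1-k^+),\quad&n_2&=n_3-k^+k^- .
\end{aligned}\tag{12}
$$

The term quadratic in the shifted momentum is proportional to the Born vertex. In $d$ dimensions it carries a factor $(d-2)^2$ for the vector couplings and $(d-4)^2$ for the dipole couplings. Set $\vartheta_1=\vartheta_3=1$ and $\vartheta_2=\vartheta_4=0$. Adding the on-shell wave function constants, and renormalizing $g_{L,R}$ in the $\overline{\rm MS}$ scheme at $m_t$, we find
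$$
f_i=\tfrac12-\vartheta_i-\int dz_1dz_2\Big[\frac{n_i}\Delta+\vartheta_i\ln\Delta\Big]
+\sum_{m=1,y}\int_0^1dz\Big[\frac{1-z}2\ln\Delta_m+\frac{m^2z(1-z^2)}{\Delta_m}\Big],\tag{13}
$$
where $\Delta_m=m^2z^2+(1-z)\lambda^2$.

For $\lambda\to\infty$ one has $f_{1,3}\to0$ and $f_{2,4}\to\frac12\ln\lambda^2+\frac14$. We therefore subtract
$$\tfrac12\ln(1+\lambda^2)+\frac{\lambda^2}{4(1+\lambda^2)}$$
from $f_{2,4}$. This term is independent of $x$, $y$ and the helicities, so it only fixes the renormalization scheme of $g_{L,R}$ at higher orders. It vanishes at $\lambda=0$, and the $O(\alpha_s)$ couplings remain those of the $\overline{\rm MS}$ scheme.

We apply (8) term by term, using analytic continuation. Constants drop out, and
$$\Delta^{-1}\to z_3^u(k^+k^-)^{-1-u},\qquad \ln\Delta\to-z_3^u(k^+k^-)^{-u}/u .$$
With $z_2=\eta v$ and $z_1=\eta(1-v)$ one has $k^\pm=\eta\,\omega_\pm$, where $\omega_+=v+a(1-v)$ and $\omega_-=v+b(1-v)$. The $\eta$-integrals are Beta functions. With $\mathcal N=\Gamma(1+u)\Gamma(1-2u)/\Gamma(3-u)$ the result is
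$$
\tilde f_i=\mathcal N\Big[\int_0^1\frac{\varphi_i\,dv}{(\omega_+\omega_-)^{1+u}}-\frac{3(1-u^2)}{2u}(1+y^{-2u})\Big]+(1-\vartheta_i)\Big(\frac1{2u}+\frac14\Big).\tag{14}
$$
In terms of $\varphi_0=(a+b)(1-u)(2-u)/(2u)$, the numerators are
$$
\begin{aligned}
\varphi_4&=\varphi_0+(2-u)(1+a)\omega_-,&\varphi_1&=\varphi_4+(1-2u)\Big(\frac{\omega_+\omega_-}u-\frac{\bar w}w\omega_+^2\Big),\\
\varphi_2&=\varphi_0+(2-u)(\omega_-+b\omega_+),\quad&\varphi_3&=\varphi_2+\frac{(1-2u)(1-u)}u\,\omega_+\omega_- .
\end{aligned}\tag{15}
$$
For $y=0$ the term $y^{-2u}$ is absent.

As a check, take zero recoil, $a=b=y$. Then $\bar\alpha\tilde f_1(0)=\frac{\alpha_s}\pi\big(\frac{1+y}{1-y}\ln\frac1y-\frac83\big)$, the known correction to the axial current [13].

## 6. Tree graph contribution

### 6.1 Arbitrary bottom mass

For real emission $k^+=a-l^+$, $k^-=b-l^-$ and $\kappa^2=l^+l^--y^2$. The gluon virtuality and the top propagator denominator are
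$$
\lambda^2=ab+y^2-al^--bl^+,\qquad D=k^++k^--\lambda^2=c-y^2-\bar wl^+-wl^- .\tag{16}
$$
Emission from the bottom and top lines gives
$$
\begin{aligned}
A_i&=\frac{b(\chi_\uparrow e^++\chi_\downarrow e_\perp)+y(\chi'_\uparrow e^--\chi'_\downarrow e_\perp)}{ab-y^2}-\frac{\chi_\uparrow N_i+\chi_\downarrow G_i}D\qquad(i\le4),\\
A_{5,6}&=\chi_\uparrow N_{5,6}/D .
\end{aligned}\tag{17}
$$
The two spin states of the bottom quark are
$$
\bar u_b=(y,0,l^-,\kappa)/\sqrt{l^-},\qquad\bar u_b=(-\kappa,l^-,0,y)/\sqrt{l^-}.\tag{18}
$$
For $e=k$, each fraction in the first line of (17) equals $\chi_\uparrow$, and $N_{5,6}=0$. The amplitudes are thus gauge invariant. The polarization sum is then the replacement $e^+e^-\to-2$, $e_\perp e_\perp^*\to2$, with all other products set to zero.

The two-body phase space of $X_b$ is $dD/(8\pi\delta)$, and $d\lambda^2dD=\delta\,dl^+dl^-$. For any element $\rho=\langle M_AM_B^*\rangle$ we therefore obtain
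$$
\boxed{\ \tilde\rho(u)=\delta\,\big(\tilde M_AM_B^*+M_A\tilde M_B^*\big)\Big|_{a=a_0}
-\frac{u\sigma}2\int_{a_0}^{1-x}\frac{\delta^2da}w\int\frac{dl^+dl^-}{(\lambda^2)^{1+u}}\sum_{\rm spins}M_AM_B^*\ }\tag{19}
$$
In the first term, $M$ is the Born amplitude and $\tilde M$ is (5) with $A_i=\sqrt b\,\tilde f_i(a,b)$ and $A_i'=\sqrt a\,\tilde f_i(b,a)$. Complex conjugation does not act on $u$. The second term is built from (5) and (17), and its inner integral covers $l^\pm>0$, $l^+l^-\ge y^2$, $\lambda^2\ge0$. Eqs. (7) and (19) determine the $\alpha_s^{n+1}n_f^n$ terms of all ten structure functions.

### 6.2 Massless bottom quark

For $y=0$ the two states (18) separate $(V_L,g_R)$ from $(V_R,g_L)$, and
$$
\begin{aligned}
\rho_0&=|V_L|^2E_{11}-2x\,{\rm Re}(V_Lg_R^*)E_{12}+X|g_R|^2E_{22}+\dots,\\
\rho_T&=2\big[X|V_L|^2E_{33}-2x\,{\rm Re}(V_Lg_R^*)E_{34}+|g_R|^2E_{44}\big]+\dots,\\
\rho_3&=2\big[X|V_L|^2E_{55}-2x\,{\rm Re}(V_Lg_R^*)E_{56}+|g_R|^2E_{66}\big]+\dots,\\
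\rho_\times&=\sqrt2\big[x|V_L|^2E_{13}-V_Lg_R^*E_{14}-Xg_RV_L^*E_{23}+x|g_R|^2E_{24}\big]+\dots
\end{aligned}\tag{20}
$$
The dots stand for the same terms with $(V_L,g_R,E)\to(V_R,g_L,\bar E)$. The $\bar\rho$ follow from $E\leftrightarrow\bar E$. At the Born level $E_{ij}=c^2$ for $i,j\le4$, and all other functions vanish.

Let $\nu_i=1$ for $i=1,4,6$ and $\nu_i=0$ otherwise, and define
$$K_{ij}=\tfrac12w^{\nu_i+\nu_j}\sum A_iA_j^* .$$
The loop part of $\tilde E_{ij}$ is $c^2(\tilde f_i+\tilde f_j)$ for $i,j\le4$. The tree part is
$$
\frac{d\tilde E_{ij}}{ds}=-u\sigma s^{-u}\int_0^1\frac{d\tau}{\tau^{1+u}}\int_{a(1+r\tau)}^{b(1+\bar r\tau)}dD\,K_{ij},\qquad r=\frac ca-1,\quad\bar r=\frac cb-1,\tag{21}
$$
where
$$\lambda^2=s\tau,\qquad l^+=\frac{aD-a^2-w\lambda^2}\delta,\qquad l^-=\frac{b^2-bD+\bar w\lambda^2}\delta .$$
For $\bar E_{ij}$ one exchanges $a\leftrightarrow b$ in $K_{ij}$ at fixed $D$ and $\lambda^2$, and there is no loop part.

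By (17), $K_{ij}$ is a finite sum of terms $\tau^mD^h$ with $-2\le h\le1$. Those with $h\ge0$ are elementary. For the others define $\psi_m(r)=\int_0^1d\tau\,r\tau^{m-u}/(1+r\tau)$. Then
$$
\begin{gathered}
\int_0^1\frac{\tau^{m-1-u}d\tau}{1+r\tau}=\frac1{m-u}-\psi_m(r),\qquad
\int_0^1d\tau\,\tau^{m-1-u}\ln\frac{b(1+\bar r\tau)}{a(1+r\tau)}=\frac{\psi_m(r)-\psi_m(\bar r)}{m-u},\\
\psi_{m+1}(r)=\frac1{m+1-u}-\frac{\psi_m(r)}r,\qquad\psi_0(r)=-\sum_{k\ge0}u^k\,{\rm Li}_{k+1}(-r).
\end{gathered}\tag{22}
$$
At order $\alpha_s^{n+1}n_f^n$, the $W$-energy spectrum of every structure function thus consists of rational functions, powers of $\ln s$, and ${\rm Li}_k(-r)$, ${\rm Li}_k(-\bar r)$ with $k\le n+1$. The unpolarized $V-A$ case was solved in [7].

### 6.3 The endpoint

At large $r$, $\psi_m(r)$ equals $\pi r^{u-m}/\sin\pi(u-m)$ plus a power series in $1/r$. The first piece is the same integral extended to $\tau=\infty$. Near $a=0$, the spectrum is therefore the sum of two Laurent series in $a$, multiplied by $a^{-u}$ and $a^{-2u}$ respectively.

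The first series follows by expanding at fixed $\alpha_1=l^-/b$ and $\alpha_2=l^+/a$, with $\tau=1-\alpha_1-\alpha_2$. For $i,j\le4$,
$$K_{ij}=\frac1a\Big(\alpha_2+\frac{2\alpha_1}{1-\alpha_1}\Big)+O(1).$$

The second follows by setting $\lambda^2=a^2\xi_1/w$ and $l^+=a^2\xi_2/\delta$, and integrating over all $\xi_{1,2}>0$. Then $D=a\Xi$ with $\Xi=1+\xi_1+\xi_2$. In the first two orders only the $e^+e^-$ contractions contribute, and the dependence on $i,j\le4$ cancels against $w^{\nu_i+\nu_j}$:
$$
K_{ij}=\frac{2w}{a^2}\,[b-a(\Xi-1)]\,\frac{\Xi-1}{\Xi^2}+O(1),\qquad
-u\sigma\int\frac{d\xi_1d\xi_2}{\xi_1^{1+u}\,\Xi^h}=\frac{\Gamma(h-1+u)}{\Gamma(1+u)\Gamma(h)} .\tag{23}
$$
With $b\delta=c^2-c(1+2X)a+O(a^2)$, the two series give
$$
\begin{aligned}
\frac{d\tilde E_{ij}}{da}={}&2c^2\,\frac{1-u}u\,a^{-1-2u}+\frac{\sigma c^{2-u}}{1-u}\Big(\frac1{2-u}-\frac2u\Big)a^{-1-u}\\
&-2c\Big[\frac{1-u}u(1+2X+uc)+1-\frac2u\Big]a^{-2u}+O(a^{-u},a^{1-2u}).
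\end{aligned}\tag{24}
$$
The first line is integrated exactly, and the remainder can be expanded in $u$ under the $a$-integral.

The kernels of $E_{55}$, $E_{56}$, $E_{66}$ and of all $\bar E_{ij}$ are $O(1)$ in both expansions. Their spectra are $O(a^{-u},a^{1-2u})$ and need no subtraction.

## 7. Complete $O(\alpha_s)$ results for $m_b=0$

At $\lambda=0$ put $l^-=bz$ and $l^+=a(1-z)$, so that $D=az+b(1-z)$. Choose the gauge $e^+=0$, $e^-=\kappa(e_\perp+e_\perp^*)/k^+$. The coefficients of $e_\perp$ and $e_\perp^*$ in $w^{\nu_i}A_i$ are then $-\sqrt{(1-z)/a}\;h_i/D$, with
$$
\begin{aligned}
h_1&=\big(z(\delta+2a^2\bar w),\ bw\big),&h_2&=\big(z\delta,\ b(1+a-2az)\big),\\
h_3&=\big(z(\delta-ab),\ b\big),&h_4&=w\big(z\delta,\ b(1+az)\big).
\end{aligned}\tag{25}
$$
The kernels become
$$
K_{ij}=\frac{(1-z)\,h_i\cdot h_j}{aD^2}\ \ (i,j\le4),\quad K_{55}=\frac{a^2bz^3}{D^2},\quad K_{66}=\frac{w^2b^3z(1-z)^2}{D^2},\quad K_{56}=0 .\tag{26}
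$$

The integrations are done in Appendix A. The coefficients of $\bar\alpha$ are
$$
\boxed{\ \begin{aligned}
E^{(0)}_{ij}&=c^2\Big[S-(\mu_i+\mu_j)\frac{c\ln c}X\Big]+\mathcal E_{ij}+\mathcal O_{ij},\\
\bar E^{(0)}_{ij}&=c^2\bar S+\mathcal E_{ij}-\mathcal O_{ij},
\end{aligned}\ }\tag{27}
$$
where $(\mu_1,\dots,\mu_4)=(0,1,\frac12,0)$. The terms proportional to $c^2$ are omitted for $ij=55,66$. The functions are
$$
\begin{aligned}
S&=-\tfrac52-\tfrac{2\pi^2}3-3\,{\rm Li}_2(X)-(3+2\ln x)\ln c+\tfrac72\ln(1+x),\\
\bar S&=-{\rm Li}_2(X)-2\ln x\ln c-\tfrac72\ln(1+x),\\
\mathcal E&=c\,r_e+l_e\ln x+(1-x)^3\,t(x)\,T_++(1+x)^3\,t(-x)\,T_-,\\
\mathcal O&=(1-x)^2r_o+c\,l_o\ln(1+x)+t_0T_0,\\
T_\pm&=\tfrac{\pi^2}6+2\,{\rm Li}_2(\pm x)+2\ln x\ln(1\mp x),\qquad T_0=\tfrac{\pi^2}6+2\,{\rm Li}_2(-x).
\end{aligned}\tag{28}
$$

**Table 1.** Coefficient functions in Eq. (28), with $X=x^2$.

| $ij$ | $r_e$ | $l_e$ | $t(x)$ | $r_o$ | $l_o$ | $t_0$ |
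|---|---|---|---|---|---|---|
| 11 | $\frac{5+21X-2X^2}2$ | $8X(1+2X)$ | $\frac{x(5+x)}2$ | $-\frac{5-16x+50x^2-12x^3+2x^4}2$ | $-\frac{21+49X}2$ | $3+20X+12X^2$ |
| 12 | $1-4X$ | $-X(7-X)$ | $\frac12$ | $\frac{12-4x+7x^2}2$ | $\frac{13+5X}2$ | $-2-9X+2X^2$ |
| 13 | $\frac{7-X}4$ | $-\frac{X(5-11X)}2$ | $\frac{1+2x}4$ | $-\frac{19-24x+19x^2}4$ | $-10-3X$ | $\frac{9+11X+6X^2}2$ |
| 14 | $\frac{10+37X-X^2}4$ | $X(6+17X)$ | $2x$ | $\frac{10-4x+23x^2-2x^3-x^4}4$ | $\frac{5+9X}2$ | $-X(8-X)$ |
| 22 | $-4-X$ | $-6-6X+2X^2$ | $-\frac{3+x}{2x}$ | $\frac{12-52x+14x^2+x^3}{2x}$ | $-\frac{12+53X-3X^2}{2X}$ | $23+6X+2X^2$ |
| 23 | $-\frac{29+9X}4$ | $-\frac{14+27X-3X^2}2$ | $-\frac7{4x}$ | $\frac{21-4x+9x^2}4$ | $5+2X$ | $-\frac{3+15X-4X^2}2$ |
| 24 | $-\frac{5+7X}2$ | $-3-10X+X^2$ | $-\frac{3-x}{4x}$ | $-\frac{11-14x+12x^2}2$ | $-\frac{23+7X}2$ | $5+7X+3X^2$ |
| 33 | $-\frac{1+9X}8$ | $-\frac{7+2X-4X^2}2$ | $-\frac{7+5x}{8x}$ | $\frac{12-39x+18x^2+9x^3}{8x}$ | $-\frac{3+12X-3X^2}{2X}$ | $6-2X+2X^2$ |
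| 34 | $\frac{7-5X}2$ | $\frac{X(1+3X)}2$ | $-\frac14$ | $\frac{7-x+5x^2}2$ | $3+2X$ | $-\frac{1+13X-4X^2}2$ |
| 44 | $\frac{1-47X-2X^2}{12}$ | $-X(9-X)$ | $\frac{6+x+x^2}8$ | $\frac{1+38x-87x^2+20x^3-2x^4}{12}$ | $-\frac{7+15X}2$ | $\frac{3+8X+11X^2}2$ |
| 55 | $-\frac{27+3X}8$ | $-\frac{3+12X}2$ | $-\frac{3(1-x)}{8x}$ | $-\frac{12-61x+14x^2-x^3}{8x}$ | $\frac{3+15X}{2X}$ | $-6-3X$ |
| 66 | $\frac{10+19X-X^2}4$ | $2X(5+2X)$ | $-\frac{(1-x)(6+x)}8$ | $\frac{10-12x+31x^2-6x^3+x^4}4$ | $5+7X$ | $-\frac{3+16X+5X^2}2$ |

For SM couplings, (27) reproduces the closed forms of $\Gamma_U$, $\Gamma_L$, $\Gamma_{L^P}$, $\Gamma_{I^P}$ and $\Gamma_{A^P}$ in [1]. With $g_R=-2x\,b_{LR}$ it reproduces the unpolarized longitudinal and transverse-plus rates (A2)–(A6) of [9].

Ten of the 24 functions are not determined by [1,9]. Six come from rows 14, 23 and 24. The other four can be taken to be $\bar E_{12}$, $\bar E_{22}$, $E_{66}$ and $\bar E_{66}$.

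Substituting $X=112/517$, the value used in [4], gives Table 2.

**Table 2.** $O(\alpha_s)$ coefficients divided by the Born value $c^2$.

| $ij$ | $E^{(0)}/c^2$ | $\bar E^{(0)}/c^2$ | $ij$ | $E^{(0)}/c^2$ | $\bar E^{(0)}/c^2$ |
|---|---|---|---|---|---|
| 11 | −4.213 | 0.0237 | 24 | −3.015 | 0.0370 |
| 12 | −3.073 | −0.0114 | 33 | −2.913 | 0.1226 |
| 13 | −3.592 | −0.0218 | 34 | −3.517 | 0.0326 |
| 14 | −4.168 | −0.0026 | 44 | −4.104 | 0.0094 |
| 22 | −1.878 | 0.1623 | 55 | 0.0173 | 0.0135 |
| 23 | −2.408 | 0.1350 | 66 | 0.0349 | 0.0001 |

For $\alpha_s=0.1076$ the corrections to the nonzero Born terms range from $-4.3\%$ to $-9.6\%$. A common rescaling of the Born distribution therefore does not describe them.

For $V_R=g_L=0$ the T-odd functions are proportional to $E_{14}-XE_{23}$ and $\bar E_{14}-X\bar E_{23}$:
$$
\begin{aligned}
{\rm Im}\,\rho_\times&=\sqrt2\,c^3\,{\rm Im}(g_RV_L^*)\,(1-4.654\,\bar\alpha),\\
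{\rm Im}\,\bar\rho_\times&=\sqrt2\,c^3\,{\rm Im}(g_RV_L^*)\,(-0.0407\,\bar\alpha).
\end{aligned}\tag{29}
$$
The first is reduced by $10.6\%$, compared with $8.6\%$ for the SM width. The second vanishes at the Born level and is generated by gluon emission.

## 8. Higher-order results for $m_b=0$

### 8.1 The large top mass limit

In the SM with $x\to0$, only $\Gamma_{L,L^P}=E_{11}\pm\bar E_{11}$ survive. Define, with $B$ the Beta function,
$$
G(u)=\sum_{n\ge1}B(n,1-u)^2=\zeta_2+4\zeta_3u+\tfrac{41}4\zeta_4u^2+\dots
$$
Appendix B gives the transforms to all orders:
$$
\begin{aligned}
\tilde{\bar E}_{11}={}&\sigma\Big[\frac{20-31u+15u^2-2u^3}{(1-u)^2(2-u)^2}-\frac{(1-2u)(6-6u+u^2)}{(1-u)(2-u)}\,G\Big],\\
\tilde E_{11}={}&\sigma\Big[\frac{2-2u-6u^2-u^3+4u^4-u^5}{u^2(1-u)^3(2-u)}+\frac{4-6u-4u^2+5u^3-u^4}{(1-u)^2(2-u)}\,G\Big]\\
&-\mathcal N\,\frac{2-u^2-2u^3+3u^4}{u^2(1-u)} .
\end{aligned}\tag{30}
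$$
The poles at $u=0$ cancel. The coefficients (7) of the polarized rate are
$$
\begin{aligned}
\Gamma^{(0)}_{L^P}&=-\tfrac{15}2+2\zeta_2,\\
\Gamma^{(1)}_{L^P}&=-\tfrac{57}2-\tfrac{20}3\zeta_2+18\zeta_3,\\
\Gamma^{(2)}_{L^P}&=-\tfrac{1589}{12}-\tfrac{367}9\zeta_2+30\zeta_3+61\zeta_4\approx-97.41 .
\end{aligned}\tag{31}
$$
The first line agrees with [1]. The second gives $\frac{19}4+\frac{10}9\zeta_2-3\zeta_3$ as the coefficient of $C_FT_Fn_f(\alpha_s/\pi)^2$. For the unpolarized rate, (30) gives $-\frac49+\frac{23}{18}\zeta_2+\zeta_3$. Both values agree with the NNLO calculation [3], which used a different method. The third line gives the new N³LO term, $C_Fn_f^2(\alpha_s/\pi)^3\,\Gamma^{(2)}_{L^P}/72$.

The departure of the analyzing power $\Gamma_{L^P}/\Gamma_L$ from one is governed by $\bar E_{11}$, whose first three coefficients are
$$
5-3\zeta_2,\qquad\tfrac{187}{12}-\tfrac12\zeta_2-12\zeta_3,\qquad\tfrac{509}9+\tfrac16\zeta_2-4\zeta_3-\tfrac{93}2\zeta_4 .
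$$

### 8.2 The leading renormalon

We return to $0<x<1$ and general couplings. A pole of $\tilde\rho$ at $u=\frac12$ signals an ambiguity of relative order $\Lambda_{\rm QCD}/m_t$. By (14) and Sec. 6.3, this is the only possible singularity in $-1<{\rm Re}\,u<1$, since the poles at $u=0$ cancel (Appendix A). It can occur only in $\tilde E_{ij}$ with $i,j\le4$.

At $u=\frac12$ the coefficient of $a^{-2u}$ in (24) is $3c^2$. The tree graphs thus contribute $3c^2/(1-2u)$.

In the loop, $\mathcal N\simeq\frac23(1-2u)^{-1}$, $\omega_+=v$ and $\omega_-=c+Xv$. At $u=\frac12$, Eq. (15) reduces to
$$\varphi_i=\tfrac34c+\tfrac32\omega_-+\tfrac32(1-\nu_i)\,cv .$$
With the weight $(v\omega_-)^{-3/2}$, the analytically continued integrals of $c$, $\omega_-$ and $cv$ are $-2(1+X)/c$, $-2/c$ and $2$. Hence $\tilde f_i\simeq-(\frac52+2\nu_i+4X/c)/(1-2u)$, and the sum of both contributions is
$$
\tilde E_{ij}\simeq-\frac{2c^2}{1-2u}\Big(1+\nu_i+\nu_j+\frac{4X}c\Big).\tag{32}
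$$

When units are restored, the Born term of $E_{ij}$ enters (20) as $m_t^3c^2x^{2-\nu_i-\nu_j}$. Its logarithmic derivative with respect to $m_t$ is exactly the bracket in (32). Every density matrix element therefore satisfies
$$
\tilde\rho(u)\simeq-\frac2{1-2u}\;m_t\frac{\partial\rho^{\rm Born}}{\partial m_t}.\tag{33}
$$

In the normalization (8), the ratio of the pole mass to the $\overline{\rm MS}$ mass has the transform $3(1-u)\mathcal N/u$, up to a term that is regular for $u\ne0$ [14]. Its pole is $+2/(1-2u)$, which cancels (33). In terms of the $\overline{\rm MS}$ mass, the transforms of all ten structure functions are thus analytic for $-1<{\rm Re}\,u<1$.

The cancellation is known for total widths [14], and the operator product expansion suggests it here. It does not hold for generic lepton distributions in top production and decay [15].

## 9. Summary and conclusion

Eq. (19) gives the $O(\alpha_s)$ correction and the leading-$n_f$ term of every higher order for the full angular distribution of polarized top decay. It holds for the general $Wtb$ vertex and any bottom mass. For $m_b=0$, Eq. (27) gives all ten $O(\alpha_s)$ structure functions in closed form, so that complex anomalous couplings can be fitted analytically at NLO. Eqs. (30) and (31) give explicit spin-dependent terms beyond NNLO in the large top mass limit.

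Ref. [1] proposed to determine $m_t$ from ratios of structure functions. By (33), such a measurement in the top rest frame yields a short-distance mass without a linear renormalon ambiguity, at leading order in $n_f$.

For $m_b\ne0$ our result is an integral representation. For $m_b=0$ and $n\ge1$, one-dimensional integrals remain at the physical value of $x$, and we have not evaluated them numerically. The remaining N³LO colour structures of the spin-dependent functions are still open.

## Appendix A. Integrals

Let $\ell=\ln(b/a)$ and $I_n=\delta^2\int_0^1dz\,(1-z)z^n/D^2$. Then
$$
I_0=\ell-\frac\delta b,\qquad I_1=\frac{a+b}\delta\,\ell-2,\qquad I_2=\frac{b(b+2a)}{\delta^2}\,\ell-\frac{5b+a}{2\delta},
$$
$$
\delta^2\int_0^1\frac{z^3dz}{D^2}=\frac{2b^2+5ab-a^2}{2a\delta}-\frac{3b^2}{\delta^2}\,\ell .
$$
The integral needed for $K_{66}$ is $I_2$ with $a\leftrightarrow b$. These formulas give $Q_{ij}=\delta^2\int_0^1dz\,K_{ij}$. The last integration is $[Q]\equiv\int_x^1Q\,dw/w$.

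**Regular part.** For $i,j\le4$, remove from $Q_{ij}$ the singular term $c^2(w/a)(2\ell-\frac72)$. Partial fractions in $w$ reduce the rest to powers of $w$ and to the following integrals, where $C_\pm=(w\pm x)/(w\mp x)$:
$$
\begin{aligned}
[\ell]&=T_0,\qquad[C_\pm\ell]=T_\pm,\\
[w\ell]&=c\ln(1+x)+X\ln x+1-x,\\
[\bar w\ell]&=c\ln(1+x)-X\ln x-x(1-x),\\
2[w^2\ell]&=(1-X^2)\ln(1+x)+X^2\ln x+\tfrac12c\,(3-2x),\\
2[\bar w^2\ell]&=(1-X^2)\ln(1+x)-X^2\ln x-\tfrac12c\,x(2-x),\\
\Big[\ell\,w\partial_wC_++\frac{2xC_+}{1-x}\Big]&=\frac{2(1+x)\ln(1+x)-4x}{1-x},\\
\Big[\ell\,w\partial_wC_--\frac{2xC_-}{1+x}\Big]&=\frac{2(1-x)\ln(1+x)}{1+x}.
\end{aligned}
$$
Those below the first line follow by parts from $w\partial_w\ell=w/a+\bar w/b$. Double poles occur only in the last two combinations, because $Q_{ij}$ is regular at $w=\pm x$.

For example, the regular part of $Q_{23}$ is
$$
\Big\{(5+2X)\bar w-\frac{3+15X-4X^2}2-\frac{7(1-x)^3}{4x}C_++\frac{7(1+x)^3}{4x}C_-\Big\}\ell
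+2\bar w^2-\frac{17+7X}2\bar w-2w+\frac{14+17X-7X^2}2 .
$$
Both $\ell$ and $C_\pm$ change sign under $a\leftrightarrow b$. The even and odd parts of each regular term integrate to $\mathcal E_{ij}$ and $\mathcal O_{ij}$, which gives Table 1.

**Singular part.** After the exchange $a\leftrightarrow b$ the singular term is integrable, and $[(\bar w/b)(-2\ell-\frac72)]=\bar S$.

For the singular term itself, integrate the first line of (24) over $0<a<1-x$ and add $2c^2\int_0^{1-x}\ln(b/c)\,da/a$. Up to $O(u)$, the result is $c^2$ times
$$
\frac1{u^2}+\frac{\frac52-2\ln c}u+\frac54-2\zeta_2-5\ln c+2\ln^2c+\frac72\ln(1+x)-{\rm Li}_2(X)-2\ln x\ln c .
$$
Expanding (14) at $a=y=0$ gives
$$
2\tilde f_i=-\frac1{u^2}-\frac{\frac52-2\ln c}u-\frac{15}4-2\zeta_2+2\ln c-2\ln^2c-2\,{\rm Li}_2(X)-2\mu_i\frac{c\ln c}X+O(u).
$$
On adding $\tilde f_i+\tilde f_j$ the poles cancel, and the square bracket in (27) remains.

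## Appendix B. Sums for $x\to0$

At $x=0$, in the variables $\alpha_{1,2}$ of Sec. 6.3, the kernel and its mirror image are
$$
K_{11}=w^2\Big[\frac{\alpha_2}a+\frac{2\alpha_1(1-a\alpha_2)}{a(1-w\alpha_1)}+\frac{\alpha_1^2(a\alpha_2-2)}{(1-w\alpha_1)^2}\Big],\qquad
\bar K_{11}=\frac{w^2\alpha_2(1-\alpha_2)^2}{(1-w\alpha_2)^2}.
$$
The measure is $-u\sigma\,w\,a^{-u}\tau^{-1-u}\,da\,d\alpha_1d\alpha_2$.

Expanding the denominators gives products of Beta functions. With $t_n=B(n,1-u)^2$,
$$
\frac{\tilde{\bar E}_{11}}\sigma=(1-u)(2-u)\sum_{n\ge3}\frac{(n-3)\,t_n}{(n-1)(n-2)},
$$
$$
\begin{aligned}
\frac{\tilde E_{11}^{\rm tree}}\sigma={}&\frac{B(4,-u)}{(1-u)(2-u)}-2\sum_{n\ge3}t_n\frac{n-u}{n-1}\Big(\frac nu+n-3\Big)\\
&+\sum_{n\ge4}\frac{(n-u)\,t_n}{(n-1)(n-2)}\Big[\frac{(1-u)(n-4)}{n-1}-2\Big].
\end{aligned}
$$

The $t_n$ satisfy $t_1=(1-u)^{-2}$ and $(n-u)^2t_n=(n-1)^2t_{n-1}$. We sum this recursion with the weights $1$, $(n-1)^{-1}$, $(n-1)^{-2}$ and $(n-2)^{-1}$. For ${\rm Re}\,u<0$, and with $G_1=\sum_{n\ge2}t_n/(n-1)$, this gives
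$$
\sum_{n\ge1}n\,t_n=\frac{uG}2-\frac1{2u},\qquad(1-u)^2G_1=\frac2{1-u}-(1-2u)G,
$$
$$
(1-u)^2\sum_{n\ge2}\frac{t_n}{(n-1)^2}=t_1-2(1-u)G_1,
$$
$$
(2-u)^2\sum_{n\ge3}\frac{t_n}{n-2}=G_1-(1-2u)(G-t_1)+\frac{2t_1}{2-u}.
$$
Partial fractions in $n$ now give the two square brackets of (30). The last line of (30) is $2\tilde f_1$ from (14).

Finally, $t_n=n^{-2}\exp(2uH_n+u^2H_n^{(2)}+\dots)$ in terms of harmonic sums. The expansion of $G$ then follows from the Euler sums
$$\sum\frac{H_n}{n^2}=2\zeta_3,\qquad\sum\frac{H_n^2}{n^2}=\frac{17}4\zeta_4,\qquad\sum\frac{H_n^{(2)}}{n^2}=\frac74\zeta_4 .$$

## References

[1] M. Fischer, S. Groote, J.G. Körner, M.C. Mauser, Phys. Rev. D 65 (2002) 054036, hep-ph/0101322.

[2] A. Czarnecki, J.G. Körner, J.H. Piclum, Phys. Rev. D 81 (2010) 111503; J. Gao, C.S. Li, H.X. Zhu, Phys. Rev. Lett. 110 (2013) 042001; M. Brucherseifer, F. Caola, K. Melnikov, JHEP 04 (2013) 059.

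[3] A. Czarnecki, S. Groote, J.G. Körner, J.H. Piclum, arXiv:1803.03658, Eq. (A5).

[4] L. Chen, Z.-G. Si, G. Xu, arXiv:2612.24399.

[5] L. Chen, X. Chen, X. Guan, Y.-Q. Ma, arXiv:2309.01937 and arXiv:2602.11879; L.-B. Chen et al., arXiv:2309.00762.

[6] T. Mehen, hep-ph/9707403.

[7] P. Gambino, E. Gardi, G. Ridolfi, hep-ph/0610140.

[8] J.A. Aguilar-Saavedra, J. Bernabéu, Nucl. Phys. B 840 (2010) 349; M. Fischer, S. Groote, J.G. Körner, arXiv:1802.02492.

[9] J. Drobnak, S. Fajfer, J.F. Kamenik, arXiv:1010.2402.

[10] C. Zhang, arXiv:1404.1264; R. Boughezal, C.-Y. Chen, F. Petriello, D. Wiegand, Phys. Rev. D 100 (2019) 056023.

[11] T. Neumann, Z. Sullivan, JHEP 06 (2019) 022.

[12] M. Beneke, V.M. Braun, Phys. Lett. B 348 (1995) 513; P. Ball, M. Beneke, V.M. Braun, Nucl. Phys. B 452 (1995) 563.

[13] M. Neubert, Phys. Rep. 245 (1994) 259.

[14] M. Beneke, V.M. Braun, Nucl. Phys. B 426 (1994) 301; I. Bigi, M. Shifman, N. Uraltsev, A. Vainshtein, Phys. Rev. D 50 (1994) 2234; M. Beneke, V.M. Braun, V.I. Zakharov, Phys. Rev. Lett. 73 (1994) 3058.

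[15] S. Makarov, K. Melnikov, P. Nason, M.A. Ozcelik, arXiv:2408.00632.
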